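\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}

\newcommand\ns[1]{\left\{ {#1} \right\}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\X}{{\mathbb X}}
\newcommand{\E}{{\mathbb E}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\e}{\varepsilon}
\newcommand{\sx}{\mathsf{x}}
\newcommand{\sy}{\mathsf{y}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\newcommand{\dff}[1]{\textbf{\emph{#1}}}
\newcommand{\erk}{\hfill \ensuremath{\Diamond}}

\begin{document}

\title[Poisson thickening]{A Poisson thickening theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

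\begin{abstract}
In Euclidean space, no deterministic translation-equivariant rule can add points to a Poisson process so as to produce a Poisson process of higher intensity. We show that hyperbolic space admits such a rule, and that a homogeneous manifold admits one exactly when its Cheeger constant is positive. We also determine which couplings are realized by factor maps between Bernoulli shifts over a nonamenable group.
\end{abstract}

\maketitle

\section{Introduction}

Let $\X$ be a \dff{homogeneous manifold}; that is, a connected noncompact Riemannian manifold on which the group $G$ of all isometries acts transitively. Let $\lambda,\mu>0$, and let $\Pi$ be a Poisson process on $\X$ of intensity $\lambda$ with respect to volume, viewed as a random locally finite set. A measurable map $\phi$ on locally finite sets is a \dff{thickening} from $\lambda$ to $\lambda+\mu$ if $\phi(\Pi)$ is almost surely disjoint from $\Pi$, and $\Pi\cup\phi(\Pi)$ is a Poisson process of intensity $\lambda+\mu$. It is \dff{equivariant} if for each $g\in G$ we have $\phi(g\Pi)=g\phi(\Pi)$ almost surely. The \dff{Cheeger constant} $h(\X)$ is the infimum of $\mathrm{area}(\partial F)/\vol(F)$ over bounded domains $F$ with smooth boundary.

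\begin{theorem}
\label{main}
Let $\X$ be a homogeneous manifold and let $\lambda,\mu>0$. There exists an equivariant thickening $\phi$ from $\lambda$ to $\lambda+\mu$ if and only if $h(\X)>0$. In that case, $\phi$ can be chosen so that $\phi(\Pi)$ is itself a Poisson process, of intensity $\mu$.
\end{theorem}

Hyperbolic space of dimension $d\geq2$ has Cheeger constant $d-1$, so it admits equivariant thickenings between any two intensities. With additional randomness there would be nothing to prove, since one could add an independent Poisson process. In Theorem \ref{main}, the exact location of every new point is determined by the old points.

The opposite operation, that of deleting points, is well understood. Ball \cite{BallP} constructed a translation-equivariant thinning on the line. Holroyd, Lyons, and Soo \cite{HLS} proved that a Poisson process on $\R^d$ can be split into two Poisson processes by a deterministic isometry-equivariant rule. They asked whether thickening is also possible, and ruled it out under a finitariness assumption. The Euclidean case of their question has the following answer.

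\begin{theorem}[Gurel-Gurevich and Peled \cite{GGP}]
\label{old}
Thickenings exist on $\R^d$, but none of them commutes with translations.
\end{theorem}

The question makes sense on every homogeneous manifold, and Theorem \ref{main} settles it on all of them. To our knowledge, no equivariant thickening was previously known on any space. The obstruction in Theorem \ref{old} is that the new points carry more information than is available to place them. A classical example suggests that this accounting may fail without amenability.

\begin{example}[Ornstein and Weiss \cite{OW}]
\label{ow}
Let $(x_v)$ be independent fair bits indexed by the free group on $a$ and $b$. Set $y_v=(x_v+x_{va},\,x_v+x_{vb})$, with addition modulo $2$. Since the Cayley graph is a tree, the sums along its edges are independent fair bits. Thus one bit per site is turned equivariantly into two. \erk
\end{example}

Our method also applies to Bernoulli shifts. For a countable group $\Gamma$ and a probability measure $p$ on a standard Borel space $A$, write $B(p)$ for the shift action of $\Gamma$ on $(A^\Gamma,p^\Gamma)$. We say that a coupling $\rho$ of $p$ and $q$ is \dff{realized by a factor} if there is a factor map $\phi$ from $B(p)$ to $B(q)$ such that $(x_e,\phi(x)_e)$ has law $\rho$ when $x$ has law $p^\Gamma$. Throughout, `is a function of' means `is almost surely equal to a measurable function of.'

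\begin{theorem}
\label{groups}
Let $\Gamma$ be a countable nonamenable group, and let $(\sx,\sy)$ have law $\rho$. Then $\rho$ is realized by a factor if and only if $\sy$ is a function of $\sx$, or $\sx$ is not a function of $\sy$.
\end{theorem}

Bowen \cite{Bowen} proved that all nontrivial Bernoulli shifts over a nonamenable group factor onto each other. Theorem \ref{groups}, whose proof uses his result, adds complete control of the one-site joint law. For example, if $0<t<s<1$, then there is a factor map from i.i.d.\ bits of density $s$ to i.i.d.\ bits of density $t$ that only turns ones into zeros, even when this increases entropy. Over $\Z$, the existence of such \dff{monotone} factors was asked about by Lyons and studied by Ball \cite{BallM}, Quas and Soo \cite{QS}, and Soo \cite{Soo}; there, entropy cannot increase. We do not treat discrete spaces with nontrivial stabilizers.

\begin{question}
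Does Theorem \ref{groups} hold on every nonamenable transitive graph, for maps that commute with all automorphisms?
\end{question}

Our starting point is Soo's proof of the monotone isomorphism theorem \cite{Soo}. He begins with a random coupling that satisfies the desired constraint. He then uses del Junco's star-coupling \cite{dJa,dJb}, in a version `with replacement,' to make the coupling nearly deterministic while keeping the constraint and both marginals exactly. The randomness left over in one block of the input pays for the output in the next. In a thickening, only a finite amount of information is left over per unit volume, whereas each new point requires an infinite amount. We close this gap by running the star-coupling along a forest, as in Example \ref{ow}. A projective limit takes the place of the Baire category argument of \cite{Soo}.

Three other ideas are borrowed. Our markers are a variant of the selection rules of \cite{HLS}. Parities, corrected in an infinite sequence of steps, appear in the non-equivariant construction of \cite{GGP}, and our proof of the `only if' part of Theorem \ref{main} is in the spirit of their Euclidean argument. Controlling cycles by a small spectral radius is familiar from percolation on nonamenable graphs; see \cite{BS,GL}.

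\section{Coupling and parities}

Let $\Omega=\ns{0,1}^{\N}$. A random element $u$ of $\Omega$ is \dff{uniform} if its digits $u(1),u(2),\ldots$ are independent fair bits. Bits are always added modulo $2$.

\subsection{Local rules}

Let $A$ and $A'$ be standard Borel spaces. Consider a probability measure $\alpha$ on $A$ and Borel maps
\[
\xi:A\to\ns{0,1},\qquad \Phi:A\times\Omega\to A'\times\ns{0,1}.
\]
Let $\sx$ have law $\alpha$, let $u$ be uniform and independent of $\sx$, and set $(\sy,\chi)=\Phi(\sx,u)$. We call $\chi$ the \dff{flag}. These data form a \dff{local rule} if $\kappa:=\P(\chi=1)>0$ and, conditioned on $\chi=1$, the bit $\xi(\sx)$ is fair.

A \dff{view} is a Borel map $\pi$ from $A\times A'$ to a standard Borel space. It is \dff{blind} if, conditioned on $\chi=1$, the random variables $\pi(\sx,\sy)$ and $\xi(\sx)$ are independent. A constant view is always blind.

\begin{lemma}
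\label{prule}
Let $A_1,A_2\subset\X$ be disjoint, bounded, nonempty open sets. There is a local rule such that
\begin{enumerate}[(i)]
\item $\sx=\ns{\sx_1,\sx_2}$, where $\sx_1$ and $\sx_2$ are independent and uniformly distributed in $A_1$ and $A_2$;
\item $\sy$ is a Poisson process of intensity $\mu$ on $A_1\cup A_2$, independent of $\sx$;
\item the views $\sy$ and $\sx\cup\sy$ are both blind.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a Borel coloring $c:A_1\cup A_2\to\ns{0,1}$ that divides each of $A_1$ and $A_2$ into two parts of equal volume. Set $\xi(\sx)=c(\sx_1)+c(\sx_2)$, and generate $\sy$ from $u$. Let $\chi=1$ when $\sy\cap A_1$ consists of a single point and its color differs from $c(\sx_1)$. This event has positive probability.

The bit $c(\sx_2)$ is fair and independent of $(\sx_1,\sy)$, and this pair determines $\chi$. Hence $\xi(\sx)$ is fair and independent of $(\sy,\chi)$. On the event $\chi=1$, exchange the two points in $A_1$ between $\sx$ and $\sy$. This preserves the conditional law of $(\sx,\sy)$, leaves $\sx\cup\sy$ unchanged, and flips $\xi(\sx)$. Thus the union is blind as well.
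\end{proof}

\begin{lemma}
\label{grule}
Let $(\sx,\sy)$ have law $\rho$, and suppose that $\sx$ is not a function of $\sy$. There is a local rule whose input and output have joint law $\rho$, and for which the view $\sy$ is blind.
\end{lemma}

\begin{proof}
Countably many Borel sets separate the points of $A$, so there is a Borel $\xi:A\to\ns{0,1}$ such that $\xi(\sx)$ is not a function of $\sy$. Let $f_i(\sy)=\P(\xi(\sx)=i\mid\sy)$ and $f=\min(f_0,f_1)$. Then $\E f(\sy)>0$. Given $(\sx,\sy)$, let $\chi=1$ with probability $f(\sy)/f_{\xi(\sx)}(\sy)$. For both values of $i$, we have
\[
\P(\chi=1,\ \xi(\sx)=i\mid\sy)=f(\sy).
\]
Let $\Phi$ sample $(\sy,\chi)$ from its conditional law given $\sx$.
\end{proof}

\subsection{Parities along a forest}

The \dff{incidence graph} of a family of sets $(D_j)_{j\in J}$ is the bipartite graph that joins each index $j$ to the elements of $D_j$.

\begin{lemma}
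\label{parity}
Let $(D_j)_{j\in J}$ be a countable family of finite sets, each with at least two elements, whose incidence graph has no cycles. If $(\xi_w)$ are independent fair bits, then so are the sums $\sum_{w\in D_j}\xi_w$, for $j\in J$.
\end{lemma}

\begin{proof}
It suffices to show that for each finite nonempty $J'\subset J$, the total of the sums indexed by $J'$ is fair. The incidence graph of $(D_j)_{j\in J'}$ is a finite forest, so it has a leaf. The indices have degree at least two, so this leaf is an element $w$. The bit $\xi_w$ occurs exactly once in the total.
\end{proof}

Lemma \ref{parity} is useful because a forest may have many more indices than elements. We obtain such forests at random.

\begin{lemma}
\label{cycles}
Let $V$ be countable, and let $Q=(q(v,w))_{v,w\in V}$ be a symmetric nonnegative matrix with finite row sums and norm at most $\theta$ on $\ell^2(V)$. Let $m,L\geq1$ satisfy $mL^2\theta^2\leq\frac12$. Independently for all $v,w\in V$ and $1\leq i\leq m$, put $w$ in $\tilde D_{v,i}$ with probability $Lq(v,w)$. Then these sets are almost surely finite, and any given index $(v,i)$ lies on a cycle of their incidence graph with probability at most $mL^2\theta^2$.
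\end{lemma}

\begin{proof}
Each set has finite expected size. The edges of a cycle are distinct, and hence are present independently. The expected number of cycles of length $2k$ through $(v,i)$ is therefore at most
\[
m^{k-1}L^{2k}Q^{2k}(v,v)\leq(mL^2\theta^2)^k.
\]
Sum over $k\geq2$.
\end{proof}

\section{Markers, fillers, and backgrounds}

Fix a point $o\in\X$, let $d$ be the dimension of $\X$, and write $B(x,r)$ for the open ball. We will use the Mecke formula \cite[Theorem 4.4]{LP}: for measurable $f\geq0$,
\begin{equation}
\label{mecke}
\E\sum_{\substack{\Sigma\subset\Pi\\ \text{finite}}}f(\Sigma,\Pi\setminus\Sigma)=\sum_{n\geq0}\frac{\lambda^n}{n!}\int_{\X^n}\E f(\ns{x_1,\ldots,x_n},\Pi)\,dx_1\cdots dx_n.
\end{equation}

\subsection{The Cheeger constant}

A homogeneous manifold is complete, with bounded curvature and positive injectivity radius. Rescaling the metric does not affect the truth of Theorem \ref{main}. So we may assume that $\exp_o$ is a diffeomorphism from the ball of radius $2$ onto its image, and that it distorts distances there by at most one percent. Set $b=\vol B(o,1)$. The Cheeger constant enters only through the following standard facts.

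\begin{lemma}
\label{geom}
Let $h=h(\X)$.
\begin{enumerate}[(i)]
\item The heat semigroup $H_t$ has a symmetric $G$-invariant kernel of total mass one, and its norm on $L^2(\X)$ is at most $e^{-h^2t/4}$.
\item If $h=0$, there is a constant $C$ with the following property. For every $r$, there is a finite nonempty set $Z_0\subset\X$, whose points are at mutual distance at least $2$, such that $\vol\big(\bigcup_{z\in Z_0}B(z,r)\big)\leq C|Z_0|$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), conservation of mass is due to Yau \cite{Yau}, and the norm bound is Cheeger's inequality \cite{Cheeger}.

For (ii), let $Z$ be a maximal set of points at mutual distance at least $2$, and join two of them if their distance is at most $6$. This graph has bounded degree, and points of $Z$ at distance $s$ in $\X$ are joined by a path of at most $s+1$ edges. Kanai \cite{Kanai} proved that, for a manifold of bounded geometry, such a net has a positive isoperimetric constant if and only if the manifold does. Thus if $h=0$, the graph has finite sets with arbitrarily small ratio of boundary to size. So we can choose $Z_0\subset Z$ such that at most $2|Z_0|$ points of $Z$ lie within distance $r+2$ of $Z_0$. The balls of radius $2$ about these points cover $\bigcup_{z\in Z_0}B(z,r)$, and we may take $C=2\vol B(o,2)$.
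\end{proof}

\subsection{Markers}
\label{markers}

Suppose that $h(\X)>0$; in particular, $d\geq2$. Let $\Pi^\circ$ be the set of points of $\Pi$ that are at distance less than $1$ from another point of $\Pi$. A point $v\in\Pi^\circ$ is a \dff{candidate} if $\Pi^\circ\cap B(v,30)$ consists of $v$ and exactly $d$ other points, which lie in $B(v,1)$ and are at mutual distance greater than $1$. We call these $d$ points the \dff{companions} of $v$. A companion is not a candidate, since it is too far from the other companions. Thus distinct candidates are at distance at least $30$.

For $j=0,1,2$, define the \dff{shells}
\[
A_j(v)=\ns{x\in\X:3j+3<\dist(v,x)<3j+4},\qquad A_j=A_j(o).
\]
A candidate $v$ is a \dff{marker} if $\Pi\cap B(v,12)$ consists of $v$, its companions, and exactly one point in each of its three shells. These last three points are the \dff{fillers} of $v$. Let $V$ be the set of markers.

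Whether a point $v\in\Pi$ is a marker depends only on $\Pi\cap B(v,31)$. The companions may be placed near the points $\exp_v(0.9e_i)$, for an orthonormal basis $(e_i)$, so $V$ has a positive intensity $\gamma$. Since $\X$ is noncompact, independence gives that $V$ is almost surely infinite.

The companions also provide a frame. Almost surely, they have distinct distances from $v$; list them as $x_1,\ldots,x_d$ in order of distance. Almost surely, the vectors $\exp_v^{-1}x_i$ are linearly independent. Fix a basis of the tangent space at $o$. In the compact set of $g\in G$ with $go=v$, let $g_v$ be the element for which the list of coordinates of $\exp_o^{-1}(g^{-1}x_1),\ldots,\exp_o^{-1}(g^{-1}x_d)$ is lexicographically least. It is unique, since an isometry that fixes $o$ and a basis of tangent vectors is the identity. If $\Pi$ is moved by $g\in G$, then the frame at $gv$ is $gg_v$.

Let $M_0$ consist of $V$ together with the set obtained from $\Pi$ by deleting all fillers. The frames are functions of $M_0$.

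\begin{lemma}
\label{fillers}
Conditioned on $M_0$, the fillers are independent, and each is uniformly distributed in its shell.
\end{lemma}

\begin{proof}
Wherever the fillers are placed in their shells, each is at distance greater than $1$ from every other point. So moving them changes neither $\Pi^\circ$ nor the candidates. The balls of radius $12$ about the candidates are disjoint, so it does not change $V$ either.

Fix a bounded set $B$, and let $\Sigma$ be the set of fillers of the markers in $B$. By \eqref{mecke}, the pair $(\Sigma,\Pi\setminus\Sigma)$ has a density with respect to the product of $\sum_n\lambda^n\vol^n/n!$ and the law of $\Pi$. The density is the indicator that, in the union of the two sets, the first is the set of fillers of the markers in $B$. Condition on $\Pi\setminus\Sigma$ and $V\cap B$. By the previous paragraph, the admissible sets $\Sigma$ are then exactly those consisting of one point in each shell of each $v\in V\cap B$. Hence these points are independent and uniform. The data on which we conditioned determine $M_0$, and $B$ was arbitrary, so the lemma follows.
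\end{proof}

The filler in $A_0(v)$ will serve as a source of randomness. Pulling it back by $g_v$ and applying a fixed isomorphism of probability spaces, we obtain a \dff{label} $\ell_v\in[0,1]$. Conditioned on $M_0$, the labels are independent and uniform. Split each label into independent uniform variables $\ell_{v,0}$ and $\ell_{v,i,j}$, for $i,j\geq1$. For $k\geq1$, set
\[
S_k=\ns{v\in V:2^{-k}<\ell_{v,0}\leq2^{-k+1}}.
\]
Let $M$ consist of $M_0$ and the fillers in the shells $A_0(v)$, and set
\begin{equation}
\label{Xv}
X_v=g_v^{-1}\big(\Pi\cap(A_1(v)\cup A_2(v))\big).
\end{equation}
Then $\Pi$ and $(M,(X_v)_{v\in V})$ are equivariant functions of each other. Conditioned on $M$, the $X_v$ are independent copies of the input $\sx$ of Lemma \ref{prule}.

\subsection{Backgrounds}

We isolate the property of $M$ that is needed. In this subsection and the next two sections, we also allow $\X=G$ to be a countable group acting on itself, in which case `bounded' means finite.

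A \dff{background} is a random element $M$ of a standard Borel $G$-space, with $G$-invariant law, together with a set of \dff{sites} $V\subset\X$ and disjoint subsets $S_1,S_2,\ldots$ of $V$. These sets are required to be equivariant functions of $M$, with $\E|V\cap B|<\infty$ for bounded $B$. We write $S=\bigcup_kS_k$. The group acts on families indexed by sites by moving the sites and keeping the values.

A \dff{system of checks} of depth $m$ in $S_k$ is a family of finite, possibly empty, sets $D_{v,i}\subset S_k$, indexed by $v\in V$ and $1\leq i\leq m$, which is an equivariant function of $M$ and whose incidence graph has no cycles. The background is \dff{branching} if for all $k,m,n\geq1$, all $\e>0$, and all bounded $B$, there is such a system with
\begin{equation}
\label{branch}
\E\,\#\ns{(v,i):v\in V\cap B,\ 1\leq i\leq m,\ |D_{v,i}|<n}<\e.
\end{equation}

\begin{proposition}
\label{pbranch}
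If $h(\X)>0$, then the background defined in Section \ref{markers} is branching.
\end{proposition}

\begin{proof}
Set
\[
q_t(x,y)=b^{-2}\big\langle H_t\one_{B(x,1)},\one_{B(y,1)}\big\rangle,\qquad\theta_t=b^{-1}e^{-h(\X)^2t/4}.
\]
By Lemma \ref{geom}, the kernel $q_t$ is symmetric and invariant, $0\leq q_t\leq\theta_t$, and $\int q_t(x,y)\,dy=1$. The functions $b^{-1/2}\one_{B(v,1)}$, for $v\in V$, have disjoint supports and are orthonormal. So the matrix $(q_t(v,w))_{v,w\in V}$ has row sums at most $1/b$ and norm at most $\theta_t$.

Let $Z_t(x)=\sum_{w\in V}q_t(x,w)$, so that $\E Z_t(x)=\gamma$. A ball of radius $62$ contains at most a constant number $C_0$ of markers, and pairs of points at distance greater than $62$ contribute nothing to the variance. Hence
\[
\operatorname{Var}Z_t(x)\leq\E\sum_{\substack{w,w'\in V\\ \dist(w,w')\leq62}}q_t(x,w)q_t(x,w')\leq C_0\gamma\theta_t.
\]
Adding the point $x$ to $\Pi$ affects only markers within distance $31$ of $x$, and so changes $Z_t(x)$ by at most $C_0\theta_t$. Chebyshev's inequality and \eqref{mecke}, applied to singletons, now give
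\begin{equation}
\label{lln}
\E\,\#\ns{v\in V\cap B:Z_t(v)<\gamma/2}\to0\quad\text{as }t\to\infty.
\end{equation}

Fix $k,m,n,\e$, and $B$. For each $v\in V$, list $V$ as $w_1(v),w_2(v),\ldots$ in order of distance from $v$, breaking ties by a fixed Borel ordering of the points $g_v^{-1}w$. Put $w_j(v)$ in $\tilde D_{v,i}$ when $\ell_{v,i,j}<Lq_t(v,w_j(v))$. Conditioned on $M_0$, these sets are distributed as in Lemma \ref{cycles}, provided that $mL^2\theta_t^2\leq\frac12$. Let $D_{v,i}$ be empty if $(v,i)$ lies on a cycle of their incidence graph, and let $D_{v,i}=\tilde D_{v,i}\cap S_k$ otherwise. This is a system of checks.

Conditioned on $M_0$, the size of $\tilde D_{v,i}\cap S_k$ is a sum of independent Bernoulli variables with total mean $2^{-k}LZ_t(v)$. By Chebyshev's inequality, we can choose $L$, not depending on $t$, so that sites with $Z_t(v)\geq\gamma/2$ contribute less than $\e/2$ to the expected number of indices over $B$ with $|\tilde D_{v,i}\cap S_k|<n$. By \eqref{lln} and Lemma \ref{cycles}, the contributions of the remaining sites and of the cycles tend to zero as $t\to\infty$. Thus \eqref{branch} holds for large $t$.
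\end{proof}

\section{The star-coupling}
\label{star}

Let $(X_1,Y_1)$ and $(X_2,Y_2)$ be pairs with prescribed joint laws. In del Junco's star-coupling, one uniform variable is used both to sample $X_1$ given $Y_1$ and to sample $Y_2$ given $X_2$. As a result, $X_2$ is independent of the first pair, and $Y_1$ is independent of the second. The inputs are thus independent of each other, as are the outputs, and yet $X_1$ carries information about $Y_2$. In the star-coupling with replacement of \cite{Soo}, some output coordinates are left out of this mechanism and filled in by independent randomization. We define a version in which the shared randomness passes through a system of checks.

Fix a background $M$, a local rule, and a system of checks $(D_{v,i})$ of depth $m$ in $S_k$. A \dff{uniform field} is a family $(U_v)_{v\in V}$ which, conditioned on $M$, consists of independent uniform elements of $\Omega$. Let $X^k=(X_v)_{v\in S_k}$ be conditionally i.i.d.\ with law $\alpha$, and let $U^k$ be a uniform field that is conditionally independent of $X^k$.

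Let $U'_v$ and $U''_v$ be the sequences of odd and even digits of $U^k_v$. For $w\in S_k$, set
\[
(Y_w,\chi_w)=\Phi(X_w,U'_w),
\]
and write $Y^k=(Y_w)_{w\in S_k}$. Call $w$ \dff{flagged} if $\chi_w=1$. An index $(v,i)\in V\times\N$ is \dff{good} if $i\leq m$ and $D_{v,i}$ contains at least two flagged sites. Define
\begin{equation}
\label{step}
U^{k-1}_v(i)=
\begin{cases}
\sum_{w\in D_{v,i}}\xi(X_w)&\text{if $(v,i)$ is good;}\\
U''_v(i)&\text{otherwise.}
\end{cases}
\end{equation}
We call the equivariant map $(M,X^k,U^k)\mapsto(Y^k,U^{k-1})$ the \dff{star-step} at level $k$. For a view $\pi$, write $\pi^k=(\pi(X_w,Y_w))_{w\in S_k}$.

\begin{lemma}
\label{onestep}
The field $U^{k-1}$ is uniform. For every blind view $\pi$, it is independent of $\pi^k$, conditioned on $M$.
\end{lemma}

\begin{proof}
Condition on $M$, on $\pi^k$, on all the flags, and on the bits $\xi(X_w)$ at unflagged sites. This determines which indices are good. Since $\pi$ is blind, the bits $\xi(X_w)$ at flagged sites are now independent and fair. The digits of $U''$ are also independent and fair, and are independent of those bits.

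Up to a known constant, the digit at a good index is the sum of $\xi(X_w)$ over the flagged sites of $D_{v,i}$. Lemma \ref{parity} applies to these sets of flagged sites. Hence all the digits in \eqref{step} are independent and fair under the conditioning. The first assertion follows by taking $\pi$ to be constant.
\end{proof}

\begin{remark}
The sum in \eqref{step} runs over all of $D_{v,i}$, flagged or not, and so it is a function of $(M,X^k)$. The field $U^k$ affects a digit only if its index is not good. Thus the replacement makes the law of $U^{k-1}$ exact, while changing very few of its first $m$ digits when the checks are large. \erk
\end{remark}

Iterating the star-step gives the following proposition, from which both existence results are deduced.

\begin{proposition}
\label{derand}
Let $M$ be a branching background, and fix a local rule. There is a $G$-invariant joint law for $M$ and families $X=(X_v)_{v\in S}$, $Y=(Y_v)_{v\in S}$, and $U=(U_v)_{v\in V}$, with the following properties.
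\begin{enumerate}[(a)]
\item\label{pa} Conditioned on $M$, the $X_v$ are independent, and each pair $(X_v,Y_v)$ has the law of $(\sx,\sy)$.
\item\label{pb} The field $U$ is uniform. For every blind view $\pi$, conditioned on $M$, the variables $\pi(X_v,Y_v)$ are independent of each other and of $U$.
\item\label{pc} The pair $(Y,U)$ is a function of $(M,X)$.
\end{enumerate}
\end{proposition}

\section{The proof of Proposition \ref{derand}}

\begin{proof}[Proof of Proposition \ref{derand}]
Suppose for now that a system of checks in $S_k$ has been given for every $k$. We first construct a joint law with properties \eqref{pa} and \eqref{pb}, and then choose the checks so that \eqref{pc} holds.

Fix $K\geq1$. Conditioned on $M$, take $X^1,\ldots,X^K$ and a uniform field $U^K$ to be independent, with each $X^k$ i.i.d.\ of law $\alpha$. Apply the star-steps at levels $K,K-1,\ldots,1$, in that order. Let $\pi$ be a blind view. We claim that for $0\leq k\leq K$, the field $U^k$ is uniform and, conditioned on $M$, the families
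\begin{equation}
\label{indep}
X^1,\ldots,X^k,\quad U^k,\quad\pi^{k+1},\ldots,\pi^K
\end{equation}
are independent.

This holds for $k=K$. Assume that it holds for some $k\geq1$. Then $X^k$ and $U^k$ satisfy the hypotheses of the star-step. Given $M$, the pair $(\pi^k,U^{k-1})$ is a function of $(X^k,U^k)$, so it is independent of the other families in \eqref{indep}. By Lemma \ref{onestep}, its two components are independent and $U^{k-1}$ is uniform. This proves the claim. It also shows that, conditioned on $M$, the pairs $(X_v,Y_v)$ within any one level are independent copies of $(\sx,\sy)$.

By \eqref{indep} with a constant view, the law of $(M,X^1,\ldots,X^k,U^k)$ is the same for every $K\geq k$. All variables at lower levels are functions of these. The laws obtained for different $K$ are therefore consistent, and Kolmogorov's extension theorem gives a joint law for $M$ and all the $X^k$, $Y^k$, and $U^k$. It is $G$-invariant, since each star-step is equivariant. Set $U=U^0$. Properties \eqref{pa} and \eqref{pb} follow from the construction and from \eqref{indep} with $k=0$.

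It remains to choose the checks. Fix bounded sets $B_1\subset B_2\subset\cdots$ that exhaust $\X$. Fix also a sequence $E_1,E_2,\ldots$ of Borel sets that generates the $\sigma$-algebra of the state space of $(M,Y,U)$, and such that $E_j$ depends only on $(M,Y^1,\ldots,Y^j,U)$. We regard the $E_j$ as events.

Suppose that the checks at levels below $k$ have been chosen. The events $E_1,\ldots,E_{k-1}$ are then determined by
\[
(M,X^1,\ldots,X^{k-1},U^{k-1}),
\]
and neither the rule that determines them nor the law of this tuple depends on later choices. We choose the parameters at level $k$ in the following order.
\begin{enumerate}[(i)]
\item\label{chm} By martingale convergence, choose $m$ so that for each $j<k$, the indicator of $E_j$ agrees, with probability greater than $1-1/k$, with a function of $M,X^1,\ldots,X^{k-1}$ and the digits
\begin{equation}
\label{digits}
U^{k-1}_v(i),\qquad v\in V\cap B_m,\quad 1\leq i\leq m.
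\end{equation}
\item\label{chn} Choose $n$ so that
\[
m\,\E|V\cap B_m|\cdot\P\big(\mathrm{Binomial}(n,\kappa)\leq1\big)<\frac1{2k}.
\]
\item\label{chD} Choose a system of checks of depth $m$ in $S_k$ that satisfies \eqref{branch} with this $n$, with $B=B_m$, and with $\e=1/(2k)$.
\end{enumerate}

Conditioned on $M$, the sites of $S_k$ are flagged independently with probability $\kappa$. By \eqref{chn} and \eqref{chD}, all the indices in \eqref{digits} are good with probability greater than $1-1/k$. On that event, \eqref{step} shows that these digits agree with a function of $(M,X^k)$. Substituting this function in \eqref{chm}, we find that for every $k>j$, the indicator of $E_j$ agrees with a function of $(M,X)$ with probability greater than $1-2/k$. Letting $k\to\infty$ shows that each $E_j$ belongs to the completion of $\sigma(M,X)$. This proves \eqref{pc}.
\end{proof}

\section{Thickening the process}

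\subsection{Defining the thickening}

\begin{proof}[Proof of Theorem \ref{main} when $h(\X)>0$]
Apply Proposition \ref{derand} to the background of Section \ref{markers} and the local rule of Lemma \ref{prule}. This is permitted by Proposition \ref{pbranch}, and here $S=V$. By \eqref{pa} and Lemma \ref{fillers}, the configuration $\Pi$ assembled from $(M,X)$ via \eqref{Xv} is a Poisson process of intensity $\lambda$.

Let $W$ be the union of the shells $A_1(v)$ and $A_2(v)$ over all $v\in V$. Let $C_v$ be the Voronoi cell of $v\in V$, with ties broken in favor of the smaller label. Fix a Borel map $\Psi$ that sends a uniform element of $\Omega$ to a Poisson process of intensity $\mu$ on $\X$. Set
\[
\Delta=\bigcup_{v\in V}g_vY_v\ \cup\ \bigcup_{v\in V}\big(g_v\Psi(U_v)\cap(C_v\setminus W)\big).
\]
Conditioned on $M$, the second union is a Poisson process of intensity $\mu$ on $\X\setminus W$, and it is a function of $U$. By \eqref{pa} and \eqref{pb}, the set $\Delta$ is almost surely disjoint from $\Pi$.

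Since the view $\sy$ is blind, \eqref{pb} shows that, conditioned on $M$, the $Y_v$ are independent Poisson processes that are independent of $U$. Hence $\Delta$ is a Poisson process of intensity $\mu$.

Since the view $\sx\cup\sy$ is blind, the set $\Pi\cup\Delta$ has the following description, conditioned on $M$. It consists of the points recorded in $M$, an independent copy of $g_v(\sx\cup\sy)$ for each $v\in V$, and an independent Poisson process of intensity $\mu$ on $\X\setminus W$. Now let $\Delta'$ be a Poisson process of intensity $\mu$ that is independent of $\Pi$. By Lemma \ref{fillers}, the set $\Pi\cup\Delta'$ has exactly the same description. Hence $\Pi\cup\Delta$ is a Poisson process of intensity $\lambda+\mu$.

By \eqref{pc}, we have $\Delta=\phi(\Pi)$ almost surely for some measurable $\phi$. The law of $(\Pi,\Delta)$ is $G$-invariant, so for each $g\in G$ we have $g\Delta=\phi(g\Pi)$ almost surely. Thus $\phi$ is equivariant.
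\end{proof}

\subsection{The obstruction}

\begin{proof}[Proof of Theorem \ref{main} when $h(\X)=0$]
Suppose that $\phi$ is an equivariant thickening. Write $\Delta=\phi(\Pi)$, $\Pi'=\Pi\cup\Delta$, and $\lambda'=\lambda+\mu$. Let $B=B(o,1)$, so that $\E|\Delta\cap B|=\mu b$. Fix $\eta\in(0,1)$.

We first predict the new points from a bounded window. We claim that there are $r\geq1$ and a set $R_o\subset B$, which is a function of $\Pi\cap B(o,r)$, such that $\vol(R_o)\leq\eta$ for every configuration and
\begin{equation}
\label{predict}
\E|\Delta\cap R_o|\geq\mu b-\eta.
\end{equation}
Choose $n$ so that the event $|\Delta\cap B|>n$ contributes less than $\eta/2$ to $\E|\Delta\cap B|$. Partition $B$ into finitely many cells of volume at most $\eta/n$. Consider the union of the cells that meet $\Delta$, replaced by the empty set if there are more than $n$ of them. This is a function of $\Pi$ with finitely many values. For large $r$, it agrees with probability close to one with a function $R_o$ of $\Pi\cap B(o,r)$ having the same range. Since $|\Delta\cap B|$ is integrable, the claim follows.

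Let $C$ and $Z_0$ be given by Lemma \ref{geom} for this $r$. Set $N=|Z_0|$ and $F=\bigcup_{z\in Z_0}B(z,r)$. For each $z\in Z_0$, transport the rule $R_o$ by an isometry taking $o$ to $z$. The union of the resulting disjoint sets is a set $R(\Pi\cap F)\subset F$, where the map $R$ is defined on all finite subsets of $F$ and its values have volume at most $\eta N$. By equivariance and \eqref{predict}, the number $T=|\Delta\cap R(\Pi\cap F)|$ satisfies $\E T\geq(\mu b-\eta)N$.

On the other hand, $\Pi\cap F$ is one of the subsets of $\Pi'\cap F$. With $s=1/\eta$, formula \eqref{mecke} for $\Pi'$ gives
\[
\E s^T\leq\E\sum_{\Sigma\subset\Pi'\cap F}s^{|(\Pi'\setminus\Sigma)\cap R(\Sigma)|}\leq e^{\lambda'\vol(F)}\,e^{\lambda'\eta N(s-1)}\leq e^{\lambda'(C+1)N}.
\]
By Jensen's inequality,
\[
(\mu b-\eta)\log(1/\eta)\leq\lambda'(C+1).
\]
The constant $C$ does not depend on $\eta$, so this is false for small $\eta$.
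\end{proof}

\section{Some other examples}

We now let $\X=G=\Gamma$ be a countable nonamenable group, and prove Theorem \ref{groups}. The main task is to find a branching background inside a Bernoulli shift whose entropy may be small. We use four known results.
\begin{enumerate}[(I)]
\item\label{kes} There is a finitely supported symmetric probability measure on $\Gamma$ whose convolution operator has norm less than one on $\ell^2(\Gamma)$ (Kesten \cite{Kesten}).
\item\label{bow} Every nontrivial Bernoulli shift over $\Gamma$ factors onto every Bernoulli shift over $\Gamma$ (Bowen \cite{Bowen}).
\item\label{dye} The full group of an ergodic measure-preserving action of $\Gamma$ on a nonatomic standard probability space contains an ergodic transformation (see \cite[Theorem 3.5]{Kechris}).
\item\label{sin} An aperiodic ergodic transformation with positive entropy relative to a factor has a nontrivial Bernoulli factor that is independent of the given factor (the relative Sinai theorem; see \cite{Thouvenot,Seward}).
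\end{enumerate}

\begin{lemma}
\label{gbranch}
Let $X$ have law $p^\Gamma$, where $p$ is not a point mass. There is a branching background $M$ with $V=\Gamma$ which is an equivariant function of $X$ and determines $X_v$ for all $v\notin S$, and such that, conditioned on $M$, the variables $(X_v)_{v\in S}$ are i.i.d.\ with law $p$.
\end{lemma}

\begin{proof}
We begin with markers. Choose a Borel set $E$ with $0<p(E)<1$, and let $N_v=\one_E(X_v)$. If $\Gamma$ has an element $g$ of infinite order, set
\[
S^*=\ns{v:(N_{vg^{-3}},N_{vg^{-2}},N_{vg^{-1}},N_{vg})=(1,1,0,0)}.
\]
Otherwise, since $\Gamma$ is not abelian, it has an element $g$ of finite order $r\geq3$, and we set
\[
S^*=\ns{v:N_{vg}=0\text{ and }N_{vg^j}=1\text{ for }2\leq j\leq r-1}.
\]
In either case, suppose that $v\in S^*$ and that the definition for a site $w$ refers to $N_v$. A direct check shows that $w\notin S^*$, whatever the value of $N_v$. Thus changing $X$ at sites of $S^*$ does not change $S^*$. Conditioned on $M_0=(S^*,X|_{\Gamma\setminus S^*})$, the variables $(X_v)_{v\in S^*}$ are therefore i.i.d.\ with law $p$.

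The action of $\Gamma$ on $M_0$ is ergodic, being a factor of a Bernoulli shift. It is also essentially free. Indeed, for $a\neq e$, the events $\ns{v\in S^*,\ av\notin S^*}$ have probabilities bounded away from zero, and infinitely many of them are independent. In particular, the law of $M_0$ is nonatomic. So we can partition $S^*$, as an equivariant function of $M_0$, into sets $S',S_1,S_2,\ldots$ of positive density. Let $M=(M_0,X|_{S'})$. All the assertions are now clear except that $M$ is branching.

Next we construct labels. By \eqref{dye}, the full group of the action on $M_0$ contains an ergodic transformation $T$. By freeness, $T$ corresponds to a permutation $\tau$ of $\Gamma$ with infinite orbits, which is an equivariant function of $M_0$. Let $N'_v=N_v\one[v\in S']$. The pair $(M_0,(N'_{\tau^ne})_{n\in\Z})$ defines an extension of $T$ with conditionally independent coordinates. This extension is ergodic and has positive relative entropy. By \eqref{sin}, it has a nontrivial i.i.d.\ factor that is independent of $M_0$. Compute this factor along every orbit of $\tau$. Conditioned on $M_0$, different orbits use independent variables, so we obtain a nontrivial i.i.d.\ field on $\Gamma$ as an equivariant function of $M$. By \eqref{bow}, the background $M$ therefore has as a factor a sequence $\Lambda^1,\Lambda^2,\ldots$ of independent i.i.d.\ fields of uniform labels.

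Finally, fix $k,m,n$. By invariance, it suffices to find checks for which $\P(|D_{e,i}|<n)$ is arbitrarily small for all $i\leq m$. Let $q_t$ be the $t$-step transition matrix of the random walk in \eqref{kes}, and let $\theta_t$ be its norm. Then $\sup q_t\leq\theta_t\to0$. Approximating $\one[e\in S_k]$ by functions of finitely many coordinates of $X$, we see that
\[
\sum_{w\in S_k}q_t(e,w)\to\P(e\in S_k)>0\quad\text{in }L^2.
\]
Use the labels $\Lambda^j$ to generate, equivariantly, sets $\tilde D^j_{v,i}$ distributed as in Lemma \ref{cycles} with the matrix $q_t$.

If these sets were independent of $S_k$, then choosing first $L$ and then $t$ large would make both $mL^2\theta_t^2$ and $\P(|\tilde D^j_{e,i}\cap S_k|<n)$ as small as we wish. Fix such $L$ and $t$. The sets $\tilde D^j_{e,i}$, for $j\geq1$, form an i.i.d.\ sequence with finitely many possible values. By Bessel's inequality, they are asymptotically independent of any fixed event as $j\to\infty$. Hence $\P(|\tilde D^j_{e,i}\cap S_k|<n)$ converges to its value under independence. Take $j$ large. Let $D_{v,i}$ be empty if $(v,i)$ lies on a cycle, and let $D_{v,i}=\tilde D^j_{v,i}\cap S_k$ otherwise. By Lemma \ref{cycles}, these checks are as required.
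\end{proof}

\begin{proof}[Proof of Theorem \ref{groups}]
Let $p$ and $q$ be the marginals of $\rho$. If $\sy$ is a function of $\sx$, apply that function at each site.

Suppose that $\sx$ is not a function of $\sy$, so that $p$ is not a point mass. Apply Proposition \ref{derand} to the background of Lemma \ref{gbranch} and the local rule of Lemma \ref{grule}. By \eqref{pa}, the background $M$ and the variables $(X_v)_{v\in S}$ assemble into a field $X$ of law $p^\Gamma$. For $v\notin S$, use $U_v$ to sample $Y_v$ from the conditional law of $\sy$ given $\sx=X_v$.

Compare this with the joining in which the pairs $(X_v,Y_v)$ are i.i.d.\ with law $\rho$. By \eqref{pa} and \eqref{pb}, the two joinings give the same conditional law to $Y$ given $M$, and the same conditional law to $(X_e,Y_e)$ given $M$. Hence $Y$ has law $q^\Gamma$ and $(X_e,Y_e)$ has law $\rho$. By \eqref{pc} and invariance, $Y$ is an equivariant function of $X$.

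Conversely, suppose that $\sx=f(\sy)$ and that $\rho$ is realized by a factor $Y=\phi(X)$. Then $X_v=f(Y_v)$ for all $v$. Since $Y$ is i.i.d., the conditional law of $Y_e$ given $X$ is the conditional law of $\sy$ given $\sx=X_e$. But $Y_e$ is a function of $X$, so this law is almost surely a point mass. Thus $\sy$ is a function of $\sx$.
\end{proof}

\end{document}
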